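\documentclass[oneside]{amsart}
\usepackage[lmargin=30mm,rmargin=30mm,bmargin=25mm,tmargin=23mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,mathrsfs,dsfont,bm,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathds{E}}
\newcommand\p{\mathds{P}}
\newcommand\1{\mathds{1}}
\newcommand\D{\mathrm{d}}
\newcommand\trace{\mathrm{tr}}
\newcommand\co{\mathsf{c}}
\newcommand\ve{\varepsilon}
\newcommand\dA{d_{\mathscr{A}}}
\newcommand\dC{d_{\mathscr{C}}}
\newcommand\dK{d_{\mathscr{K}}}
\newcommand\wh[1]{\widehat{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Finite variance and the rate in the CLT for L\'evy processes]{Finite variance and the rate in the multivariate CLT for L\'evy processes: a short proof}
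\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F05; 60G51}
\keywords{Central limit theorem, L\'evy process, convex distance, Kolmogorov distance, Lindeberg's method}

\begin{document}

\begin{abstract}
Gonz\'alez C\'azares, Kramer-Bang and Mijatovi\'c showed that a L\'evy process in $\R^d$ has finite variance exactly when its convex (or Kolmogorov) distance to a suitable family of Gaussian laws is integrable against $t^{-1}\D t$ at infinity. We give a short and elementary proof of this theorem. Finite variance yields integrability by two applications of one Lindeberg estimate, with no appeal to a Berry--Esseen inequality. The converse follows by comparing the process at times $t$ and $2t$. It uses no regular variation and holds without any regularity of the scaling. The $(2+\log)$-moment criterion for the $\sqrt t$-scaling is a quick consequence.
\end{abstract}

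\maketitle

\section{Introduction and main results}
\label{sec:intro}

Let $\bm X=(\bm X_t)_{t\ge0}$ be a L\'evy process in $\R^d$ with Gaussian covariance matrix $\bm\Sigma$ and L\'evy measure $\nu$, and let $\bm Z$ be a standard Gaussian vector in $\R^d$. If $\E[|\bm X_1|^2]<\infty$, then $\bm X_1$ has covariance matrix $\bm\sigma^2=\bm\Sigma+\int\bm v\bm v^\intercal\nu(\D\bm v)$, and by the central limit theorem (CLT) $(\bm X_t-t\E\bm X_1)/\sqrt t$ converges in law to $\bm\sigma\bm Z$. Here and below, square roots of matrices are positive semi-definite. We measure the error of a Gaussian approximation by
\[
\dA(\bm\xi,\bm\zeta)\coloneqq\sup_{S\in\mathscr A}|\p(\bm\xi\in S)-\p(\bm\zeta\in S)|,
\qquad\mathscr A\in\{\mathscr K,\mathscr C\},
\]
where $\mathscr K$ consists of the sets $\prod_{j=1}^d(-\infty,x_j]$ and $\mathscr C$ of the convex Borel sets. The Kolmogorov distance $\dK$ is thus at most the convex distance $\dC$. A second moment alone gives no polynomial bound on either error. It is nevertheless equivalent to a rate of convergence in an integrated sense, as was shown in~\cite{GKM}. The purpose of this note is to give a simple proof of that equivalence.

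\subsection{Finite variance is equivalent to integrability of the distance}
Call $\bm X$ \emph{genuinely $d$-dimensional} if no projection $\bm w^\intercal\bm X_1$ with $\bm w\ne\bm0$ is a.s.\ constant. Write $\bm e_1,\dots,\bm e_d$ for the standard basis of $\R^d$ and $\bm I_d$ for the identity matrix.

\begin{theorem}[{\cite[Thm~1.1]{GKM}}]
\label{thm:main}
For a genuinely $d$-dimensional L\'evy process $\bm X$ and $\mathscr A\in\{\mathscr K,\mathscr C\}$, statements {\normalfont(a)} and {\normalfont(b)} are equivalent.
\begin{itemize}[leftmargin=2.5em]
\item[{\normalfont(a)}] $\E[|\bm X_1|^2]<\infty$.
\item[{\normalfont(b)}] Some measurable functions $\bm A:[1,\infty)\to\R^d$ and $\bm B:[1,\infty)\to\R^{d\times d}$ have these properties:
\begin{itemize}[leftmargin=2.5em]
\item[{\normalfont(b1)}] $\bm B(t)$ is invertible for large $t$, and $\bm e_j^\intercal\bm B(t)^\intercal\bm B(t)\bm e_j\to\infty$ as $t\to\infty$ for each $j$;
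\item[{\normalfont(b2)}] $\bm B(t)^{-1}\bm B(f(t))\to\bm I_d$ as $t\to\infty$ whenever $f$ is non-decreasing and $f(t)/t\to1$;
\item[{\normalfont(b3)}] $\int_1^\infty\dA(\bm X_t-\bm A(t),\bm B(t)\bm Z)\,t^{-1}\D t<\infty$.
\end{itemize}
\end{itemize}
In addition, every $\bm B$ as in {\normalfont(b)} satisfies $\dC(\bm X_t-t\E\bm X_1,\bm B(t)\bm Z)\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}
\label{rem:main}
(i) Under (a), $\bm X$ is genuinely $d$-dimensional if and only if $\bm\sigma^2$ has full rank, which is the criterion used in~\cite[Rem.~1.2(iii)]{GKM}. Non-zero constant projections have to be excluded too, since $X_t=t$ satisfies (a) but not (b).\\
(ii) Under (a), we obtain (b) with the same functions as~\cite{GKM}, namely $\bm A(t)=t\E\bm X_1$ and $\bm B(t)=\sqrt t\bm\Delta(t)$, where
\begin{equation}
\label{eq:Delta}
\bm\Delta(t)\coloneqq\sqrt{\bm\Sigma(t)},\qquad
\bm\Sigma(t)\coloneqq\bm\Sigma+\int_{|\bm v|<\kappa\sqrt t}\bm v\bm v^\intercal\nu(\D\bm v),
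\end{equation}
and $\kappa\ge1$ is any constant large enough to make $\bm\Sigma(1)$ invertible.\\
(iii) Our converse is stronger than stated above: (b3) alone implies (a), for every L\'evy process (see Theorem~\ref{thm:converse}).\\
(iv) The integrand in (b3) is measurable, because the supremum defining $\dA$ may be taken over a countable family. For $\mathscr K$, take rational corners. For $\mathscr C$, take polytopes with rational vertices: under any finite measure, a convex Borel set is approximated from inside by compact convex sets, and these are approximated from outside by such polytopes.
\end{remark}

\subsection{The \texorpdfstring{$\sqrt t$}{sqrt t}-scaling and the \texorpdfstring{$(2+\log)$}{(2+log)}-moment}
The same tools settle the case in which $\bm\Delta(t)$ is replaced by its limit $\bm\sigma$. This recovers the second result of~\cite{GKM} for the two distances considered here. Write $\log^+x\coloneqq\log\max\{1,x\}$.

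\begin{theorem}[{cf.~\cite[Thm~1.5]{GKM}}]
\label{thm:log}
Let $\bm X$ and $\mathscr A$ be as in Theorem~\ref{thm:main}, with $\E[|\bm X_1|^2]<\infty$. Then
\[
\int_1^\infty\dA\big((\bm X_t-t\E\bm X_1)/\sqrt t,\bm\sigma\bm Z\big)\frac{\D t}{t}<\infty
\quad\iff\quad
\E\big[|\bm X_1|^2\log^+|\bm X_1|\big]<\infty.
\]
\end{theorem}

\subsection{Main contributions and related literature}
For real-valued random walks, the analogue of (a)$\implies$(b) is due to Friedman, Katz and Koopmans~\cite{FKK}, and converses are due to Heyde~\cite{Heyde69,Heyde73} and Egorov~\cite{Egorov}. Real-valued L\'evy processes with finite variance were treated in~\cite{BGM}. The only earlier proof of Theorem~\ref{thm:main} known to us is the original one. There, (a)$\implies$(b) rests on Sazonov's multivariate Berry--Esseen theorem~\cite{Sazonov} and on a small-time limit theorem for moments. The converse follows Heyde: it symmetrises the process, shows that the characteristic exponent is regularly varying, and then passes through a six-step Fourier estimate, Karamata's theorem and Kronecker's lemma. Our contribution is a proof that needs none of these.

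The ingredients we use instead have precedents. B\"orgers and Greengard~\cite{BG} compared sums of $n$ and $2n$ terms in the Kolmogorov distance, to show that convergence in a domain of non-normal attraction is at best logarithmic. A small-time Wasserstein version, including a conclusion about integrability against $t^{-1}\D t$, appears in~\cite{GKMW}. Both works start from a process in a domain of attraction. We observe that the comparison requires neither convergence nor regularity, and that summing it along a dyadic sequence chosen by Fubini's theorem gives all of (b)$\implies$(a).

In the other direction, Lemma~\ref{lem:lindeberg} is Lindeberg's method~\cite{Lindeberg} in continuous time, and Lemma~\ref{lem:smoothing} is a classical smoothing inequality (cf.~\cite{Sazonov}); we prove both. Using a fixed Gaussian component to smooth a Lindeberg replacement is also a known device, see Zhilova~\cite{Zhilova20,Zhilova26}. In~\cite{Zhilova26} it is combined with a cutoff on the summands, and convex sets are sliced along lines much as in Lemma~\ref{lem:smoothing}.

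\subsection{Strategy for the proofs}
For (a)$\implies$(b), we split the jumps at a level that does not depend on $t$. The part with bounded jumps is Gaussian up to a polynomially small error. Every such error is integrable against $t^{-1}\D t$, so a crude estimate is enough. The resulting Gaussian term then smooths indicator functions at no cost, and the remaining jumps can be handled by Taylor's formula.

For (b)$\implies$(a), note that if $\bm X_t$ is nearly Gaussian with scale $b$, then $\bm X_{2t}$ is nearly Gaussian with scale $\sqrt2b$. Summable errors along $t_n=2^ns$ therefore keep the scale of order $\sqrt{t_n}$, and Fatou's lemma bounds the variance.

About L\'evy processes we use only the L\'evy--Khintchine formula, the L\'evy--It\^o decomposition, It\^o's formula, the expression for $\bm\sigma^2$ above, and the moment criterion~\cite[Thm~25.3 \& Prop.~25.4]{Sato}:
\begin{equation}
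\label{eq:moments}
\E[h(|\bm X_1|)]<\infty\iff\int_{|\bm v|\ge1}h(|\bm v|)\nu(\D\bm v)<\infty,
\qquad\text{for }h(x)=x^2\text{ or }h(x)=x^2\log^+x.
\end{equation}
Both distances are unchanged by a common shift or positive dilation of their arguments. Conditioning on $\bm\chi$ thus gives
\begin{equation}
\label{eq:contraction}
\dA(\bm\xi+\bm\chi,\bm\zeta+\bm\chi)\le\dA(\bm\xi,\bm\zeta)
\qquad\text{for $\bm\chi$ independent of $(\bm\xi,\bm\zeta)$.}
\end{equation}

\section{Proof of the implication \texorpdfstring{$\mathrm{(a)}\!\implies\!\mathrm{(b)}$}{(a) implies (b)} in Theorem~\ref{thm:main}}
\label{sec:direct}

The implication will be read off from the following bound. Throughout, $C$ is a finite positive constant that may change between occurrences and does not depend on $t$.

\begin{theorem}
\label{thm:bound}
Let $\bm X$ be genuinely $d$-dimensional with $\E[|\bm X_1|^2]<\infty$, and let $\bm\Delta$ be given by~\eqref{eq:Delta}. Then, for $t\ge1$,
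\begin{equation}
\label{eq:bound}
\dC\Big(\frac{\bm X_t-t\E\bm X_1}{\sqrt t},\bm\Delta(t)\bm Z\Big)\le C\big(t^{-1/8}+\eta(t)\big),
\qquad
\eta(t)\coloneqq\int\min\Big\{\sqrt t|\bm v|,\frac{|\bm v|^3}{\sqrt t}\Big\}\nu(\D\bm v).
\end{equation}
The right-hand side tends to $0$ as $t\to\infty$ and is integrable against $t^{-1}\D t$ on $[1,\infty)$.
\end{theorem}

We need two lemmas. A \emph{test function} is a bounded smooth function $g:\R^d\to\R$ with bounded derivatives of all orders. We write $\|g\|\coloneqq\max_{1\le k\le3}\sup_{\bm x}\|D^kg(\bm x)\|_{\mathrm{op}}$, viewing $D^kg(\bm x)$ as a $k$-linear form.

\begin{lemma}
\label{lem:lindeberg}
Let $\bm Y$ be a centred L\'evy process with finite variance, Gaussian covariance matrix $\bm\Gamma$ and L\'evy measure $\rho$. Let $\bm G$ be centred Gaussian with covariance matrix $\bm\Gamma+\int_{|\bm v|<1}\bm v\bm v^\intercal\rho(\D\bm v)$. For every test function $g$,
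\[
|\E g(\bm Y_1)-\E g(\bm G)|\le2\|g\|\int\min\{|\bm v|,|\bm v|^3\}\rho(\D\bm v).
\]
\end{lemma}

\begin{proof}
Let $\bm W$ be a Brownian motion independent of $\bm Y$ such that $\bm W_1$ has the law of $\bm G$. The difference of the generators of $\bm Y$ and $\bm W$ is
\[
Lg(\bm x)=\int\Big(g(\bm x+\bm v)-g(\bm x)-Dg(\bm x)[\bm v]-\tfrac12D^2g(\bm x)[\bm v,\bm v]\1_{\{|\bm v|<1\}}\Big)\rho(\D\bm v).
\]
By Taylor's formula, the integrand has modulus at most $\|g\||\bm v|^3/6$ if $|\bm v|<1$, and at most $2\|g\||\bm v|$ otherwise. Each generator maps $g$ to a bounded continuous function, so It\^o's formula shows that $(s,r)\mapsto\E g(\bm Y_s+\bm W_r)$ is continuously differentiable and
\[
\frac{\D}{\D s}\E g(\bm Y_s+\bm W_{1-s})=\E[Lg(\bm Y_s+\bm W_{1-s})].
\]
Integrate over $s\in[0,1]$.
\end{proof}

\begin{lemma}
\label{lem:smoothing}
Let $\bm N$ be a non-degenerate Gaussian vector and $\alpha>0$. If $|\E g(\bm\xi)-\E g(\bm N)|\le\alpha\|g\|$ for all test functions $g$, then $\dC(\bm\xi,\bm N)\le C\alpha^{1/4}$, where $C$ depends only on the law of $\bm N$.
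\end{lemma}

\begin{proof}
Let $Q\coloneqq[-1,1]^d$, and let $\mathscr D$ consist of the convex sets and their complements, all of which are Lebesgue measurable. We first show that
\begin{equation}
\label{eq:shell}
\p(\bm N\in S+\ve Q)\le\p(\bm N\in S)+C\ve,\qquad S\in\mathscr D,\ \ve>0.
\end{equation}
Put $J_j\coloneqq[-\ve,\ve]\bm e_j$. A line parallel to $\bm e_j$ meets $S$ in an interval or in the complement of one, so it meets $(S+J_j)\setminus S$ in a set of length at most $2\ve$. Given the other coordinates, the $j$-th coordinate of $\bm N$ has a density bounded by a constant. Hence $\p(\bm N\in S+J_j)\le\p(\bm N\in S)+C\ve$. Moreover $S+J_j\in\mathscr D$: this is clear if $S$ is convex, and if $S^\co$ is convex, so is $(S+J_j)^\co=\bigcap_{\bm y\in J_j}(S^\co+\bm y)$. Adding $J_1,\dots,J_d$ in turn gives~\eqref{eq:shell}.

We may assume $\alpha\le1$; set $\ve\coloneqq\alpha^{1/4}$. Fix a random vector $\bm\theta$ with a smooth density supported in $Q$. For Borel $S\in\mathscr D$, the test function $g(\bm x)\coloneqq\p(\bm x+\ve\bm\theta\in S+\ve Q)$ satisfies $\1_S\le g\le\1_{S+2\ve Q}$, and differentiating the density gives $\|g\|\le C\ve^{-3}$. By~\eqref{eq:shell},
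\[
\p(\bm\xi\in S)\le\E g(\bm N)+C\alpha\ve^{-3}\le\p(\bm N\in S)+C\alpha^{1/4}.
\]
Apply this to a convex Borel set and to its complement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We may assume $\E\bm X_1=\bm0$. We may also assume $\kappa=1$, since passing to $\bm X/\kappa$ preserves the left-hand side of~\eqref{eq:bound} and does not increase $\eta$. Write $\bm X=\bm U+\bm V$ for independent centred L\'evy processes, where $\bm U$ carries the Gaussian component and the jumps with $|\bm v|<1$, and $\bm V$ carries the other jumps. Fix $t\ge1$. Let $\bm N$ and $\bm G$ be centred Gaussian vectors, independent of each other and of $(\bm U,\bm V)$, with covariance matrices $\bm\Sigma(1)$ and $\bm\Sigma(t)-\bm\Sigma(1)$. Then $\bm N+\bm G$ has the law of $\bm\Delta(t)\bm Z$.

\smallskip
\noindent\underline{Step 1.} The process $(\bm U_{st}/\sqrt t)_{s\ge0}$ has Gaussian covariance matrix $\bm\Sigma$, and its L\'evy measure is the image of $t\nu|_{\{|\bm v|<1\}}$ under $\bm v\mapsto\bm v/\sqrt t$. Lemma~\ref{lem:lindeberg} gives
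\[
|\E g(\bm U_t/\sqrt t)-\E g(\bm N)|\le2\|g\|\,t^{-1/2}\int_{|\bm v|<1}|\bm v|^3\nu(\D\bm v).
\]
By~\eqref{eq:contraction} and Lemma~\ref{lem:smoothing},
\[
\dC(\bm X_t/\sqrt t,\bm N+\bm V_t/\sqrt t)\le\dC(\bm U_t/\sqrt t,\bm N)\le Ct^{-1/8}.
\]

\noindent\underline{Step 2.} For a Borel set $S$, let $g_S(\bm x)\coloneqq\p(\bm x+\bm N\in S)$. All derivatives of the density of $\bm N$ are integrable, so $g_S$ is a test function and
\begin{equation}
\label{eq:gS}
\sup\nolimits_S\|g_S\|\le C.
\end{equation}
Lemma~\ref{lem:lindeberg}, now applied to $(\bm V_{st}/\sqrt t)_{s\ge0}$, gives
\[
|\p(\bm N+\bm V_t/\sqrt t\in S)-\p(\bm N+\bm G\in S)|=|\E g_S(\bm V_t/\sqrt t)-\E g_S(\bm G)|\le C\eta(t).
\]
Together with Step~1, this proves~\eqref{eq:bound}.

\smallskip
\noindent\underline{Step 3.} The integrand defining $\eta(t)$ is at most $|\bm v|^2$, which is $\nu$-integrable by~\eqref{eq:moments}. Hence $\eta(t)\to0$ by dominated convergence. By Fubini's theorem,
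\[
\int_0^\infty\eta(t)\frac{\D t}t
=\int\bigg(|\bm v|\int_0^{|\bm v|^2}\frac{\D t}{t^{1/2}}+|\bm v|^3\int_{|\bm v|^2}^\infty\frac{\D t}{t^{3/2}}\bigg)\nu(\D\bm v)
=4\int|\bm v|^2\nu(\D\bm v)<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\normalfont(a)$\implies$(b)} in Theorem~\ref{thm:main}]
Take $\bm A(t)=t\E\bm X_1$ and $\bm B(t)=\sqrt t\bm\Delta(t)$. Properties (b1) and (b2) hold because $\bm\Delta(t)$ tends to the invertible matrix $\bm\sigma$. Property (b3) follows from Theorem~\ref{thm:bound} and $\dK\le\dC$.
\end{proof}

\section{Proofs of the remaining claims in Theorem~\ref{thm:main} and of Theorem~\ref{thm:log}}
\label{sec:converse}

Since $\dK\le\dC$, the next result contains the implication (b)$\implies$(a) for both distances.

\begin{theorem}
\label{thm:converse}
Let $\bm X$ be any L\'evy process in $\R^d$, let $\bm A:[1,\infty)\to\R^d$ and $\bm B:[1,\infty)\to\R^{d\times d}$ be measurable, and put $\delta(t)\coloneqq\dK(\bm X_t-\bm A(t),\bm B(t)\bm Z)$. If $\int_1^\infty\delta(t)t^{-1}\D t<\infty$, then $\E[|\bm X_1|^2]<\infty$.
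\end{theorem}

The proof uses the fact that nearby Gaussian laws have nearby scales. Let $Z$ be a standard Gaussian variable with distribution function $\Phi$.

\begin{lemma}
\label{lem:scales}
If $a,a'\in\R$, $b,b'\ge0$ and $\dK(a+bZ,a'+b'Z)\le\ve$, then $b\ge(1-5\ve)b'$.
\end{lemma}

\begin{proof}
We may assume $b<b'$. If $b=0$, then $\ve\ge1/2$ and the claim is trivial. Otherwise put $r\coloneqq b/b'$ and $c\coloneqq(a-a')/b'$. At the points $a\pm b$, the two distribution functions equal $\Phi(\pm1)$ and $\Phi(c\pm r)$. Using the upper sign if $c\le0$ and the lower sign if $c>0$, we get $\ve\ge\Phi(1)-\Phi(r)\ge\Phi'(1)(1-r)\ge(1-r)/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
\underline{Step 1.} By Fubini's theorem,
\[
\int_1^2\sum_{n\ge0}\delta(2^ns)\frac{\D s}s=\int_1^\infty\delta(t)\frac{\D t}t<\infty.
\]
So there is $s\in[1,2]$ for which the times $t_n\coloneqq2^ns$ satisfy $\sum_n\delta(t_n)<\infty$. Fix $j\in\{1,\dots,d\}$ and put $Y\coloneqq\bm e_j^\intercal\bm X$, $a_n\coloneqq\bm e_j^\intercal\bm A(t_n)$ and $b_n\coloneqq|\bm B(t_n)^\intercal\bm e_j|$. Each half-space $\{x_j\le y\}$ is an increasing union of sets in $\mathscr K$, so
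\begin{equation}
\label{eq:marginal}
\dK(Y_{t_n},a_n+b_nZ)\le\delta(t_n).
\end{equation}

\noindent\underline{Step 2.} The variable $Y_{t_{n+1}}$ is a sum of two independent copies of $Y_{t_n}$. Replacing them by Gaussians one at a time, \eqref{eq:contraction} and~\eqref{eq:marginal} give $\dK(Y_{t_{n+1}},2a_n+\sqrt2b_nZ)\le2\delta(t_n)$. Hence
\[
\dK(2a_n+\sqrt2b_nZ,\,a_{n+1}+b_{n+1}Z)\le\ve_n\coloneqq2\delta(t_n)+\delta(t_{n+1}).
\]
By Lemma~\ref{lem:scales}, the ratios $\beta_n\coloneqq b_n/\sqrt{t_n}$ satisfy $\beta_n\ge(1-5\ve_n)\beta_{n+1}$. Choose $m$ with $\sum_{n\ge m}\ve_n\le1/10$. Then $\prod_{n\ge m}(1-5\ve_n)\ge1/2$, and so $\beta_n\le2\beta_m$ for all $n\ge m$.

\smallskip
\noindent\underline{Step 3.} Pass to a subsequence along which $\beta_n\to\beta<\infty$. By~\eqref{eq:marginal}, $(Y_{t_n}-a_n)/\sqrt{t_n}$ converges in law to $\beta Z$. Taking moduli of characteristic functions removes the centring, so the L\'evy--Khintchine formula gives
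\[
\int t_n\big(1-\cos(v_j/\sqrt{t_n})\big)\nu(\D\bm v)\le-\log\big|\E\exp(iY_{t_n}/\sqrt{t_n})\big|\to\beta^2/2.
\]
Fatou's lemma yields $\int v_j^2\,\nu(\D\bm v)\le\beta^2$. As $j$ was arbitrary, \eqref{eq:moments} completes the proof.
\end{proof}

\begin{proof}[Proof of the last claim in Theorem~\ref{thm:main}]
Let $\bm A$ and $\bm B$ satisfy (b), so that (a) holds by Theorem~\ref{thm:converse}. We may assume $\E\bm X_1=\bm0$. Let $\delta$ be as in that theorem and put $\wh{\bm B}(t)\coloneqq\bm B(t)/\sqrt t$. It is enough to show that
\begin{equation}
\label{eq:cov}
\wh{\bm B}(t)\wh{\bm B}(t)^\intercal\to\bm\sigma^2\qquad\text{as }t\to\infty.
\end{equation}
Indeed, the densities of $\wh{\bm B}(t)\bm Z$ and $\bm\Delta(t)\bm Z$ then both converge pointwise to that of $\bm\sigma\bm Z$. Scheff\'e's lemma gives $\dC(\wh{\bm B}(t)\bm Z,\bm\Delta(t)\bm Z)\to0$, and the claim follows from Theorem~\ref{thm:bound}.

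We show that every sequence $s_k\to\infty$ has a subsequence along which~\eqref{eq:cov} holds. For fixed $k$, the infimum of $\delta$ over $[s,(1+1/k)s]$ is at most $\int_s^\infty\delta(t)t^{-1}\D t/\log(1+1/k)$, which vanishes as $s\to\infty$. After passing to a subsequence, we may thus assume that $s_{k+1}>2s_k$ and that $\delta(u_k)\le1/k$ for some $u_k\in[s_k,(1+1/k)s_k]$.

Since $\delta(u_k)\to0$, the CLT shows that the Gaussian vectors $\bm A(u_k)/\sqrt{u_k}+\wh{\bm B}(u_k)\bm Z$ converge in law to $\bm\sigma\bm Z$. Their covariance matrices therefore converge, which is~\eqref{eq:cov} along $(u_k)$. In particular, $\wh{\bm B}(u_k)$ is bounded. Now let $f(t)\coloneqq u_k$ for $t\in[s_k,u_k]$, and $f(t)\coloneqq t$ outside these intervals. This function is non-decreasing and $f(t)/t\to1$, so (b2) gives $\wh{\bm B}(u_k)^{-1}\wh{\bm B}(s_k)\to\bm I_d$. Hence $\wh{\bm B}(s_k)-\wh{\bm B}(u_k)\to\bm0$, and~\eqref{eq:cov} holds along $(s_k)$.
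\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Put $\tau(t)\coloneqq\trace(\bm\sigma^2-\bm\Sigma(t))=\int_{|\bm v|\ge\kappa\sqrt t}|\bm v|^2\nu(\D\bm v)$. We claim that
\begin{equation}
\label{eq:tau}
\frac{\tau(t)}{10\,\trace(\bm\sigma^2)}\le\dK(\bm\Delta(t)\bm Z,\bm\sigma\bm Z)\le\dC(\bm\Delta(t)\bm Z,\bm\sigma\bm Z)\le C\tau(t),\qquad t\ge1.
\end{equation}
Let $b^2$ and $b'^2$ be the $j$-th diagonal entries of $\bm\Sigma(t)$ and $\bm\sigma^2$. Lemma~\ref{lem:scales}, applied to the $j$-th coordinates, gives $b'^2-b^2\le2b'(b'-b)\le10\,b'^2\dK(\bm\Delta(t)\bm Z,\bm\sigma\bm Z)$. Summing over $j$ proves the lower bound.

For the upper bound, take $\bm N$, $\bm G$ and $g_S$ as in the proof of Theorem~\ref{thm:bound}. Let $\bm H$ be an independent centred Gaussian vector with covariance matrix $\bm\sigma^2-\bm\Sigma(t)$. Since $\E\bm H=\bm0$, Taylor's formula and~\eqref{eq:gS} give
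\[
|\p(\bm\sigma\bm Z\in S)-\p(\bm\Delta(t)\bm Z\in S)|=|\E g_S(\bm G+\bm H)-\E g_S(\bm G)|\le C\E[|\bm H|^2]=C\tau(t).
\]

By Theorem~\ref{thm:bound}, \eqref{eq:tau} and the triangle inequality, the integral in Theorem~\ref{thm:log} is finite if and only if
\[
\int_1^\infty\tau(t)\frac{\D t}t=2\int_{|\bm v|\ge\kappa}|\bm v|^2\log(|\bm v|/\kappa)\,\nu(\D\bm v)
\]
is finite. By~\eqref{eq:moments}, this is the stated moment condition.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

The term $t^{-1/8}$ in~\eqref{eq:bound} is the price of avoiding the Berry--Esseen theorem. It is far from optimal, but it has no effect on integrability. Condition (b2) was needed only for the last claim of Theorem~\ref{thm:main}, where it controls $\bm B$ on the null sets that (b3) cannot detect.

Theorem~\ref{thm:log} extends at once to every class $\mathscr A$ with $\mathscr K\subset\mathscr A\subset\mathscr C$. In~\cite[Thm~1.5]{GKM} it is stated more generally, for any $\mathscr A\subset\mathscr C$ that contains a set $U^d$ with $\p(Z\in U)^d\ne\E[Z^2\1_U(Z)]$. That condition is too weak. For $d=2$, it holds for $\mathscr A=\{U^2\}$ with $U=(-\infty,0]$. The isotropic compound Poisson process of~\cite[Ex.~1.6]{GKM} has finite variance and no $(2+\log)$-moment, yet by symmetry $\dA(\bm X_t/\sqrt t,\bm\sigma\bm Z)=\frac34e^{-t\nu(\R^2)}$, which is integrable. This does not affect Theorem~\ref{thm:main}.

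\end{document}
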